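\documentclass[11pt]{article}
\usepackage{amssymb, latexsym}

\newtheorem{stmt}{}
\newenvironment{theorem}{\begin{stmt}\it {\bf Theorem:}}{\end{stmt}}
\newenvironment{lemma}{\begin{stmt}\it {\bf Lemma:}}{\end{stmt}}
\newenvironment{remark}{\begin{stmt}\rm {\bf Remark:}}{\end{stmt}}
\newenvironment{proof}{\noindent{\it Proof}:}{\hfill$\bullet$\bigskip}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Nilpotent quotients of $L$-presented groups \\ by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eick and Hartung that the
nilpotent quotients of a finitely $L$-presented group can be computed.
It rests on an explicit bound, depending only on the class and the number
of generators, for the number of times that the endomorphisms have to be
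iterated. The resulting algorithm uses only collection in a free
nilpotent group and Euclid's algorithm.
\end{abstract}

\section{Introduction}

Many groups without a finite presentation have defining relators that
arise from finitely many words by repeated substitution. The model case
is Lysenok's presentation of the Grigorchuk group \cite{Lys85}, which led
Bartholdi \cite{Bar03} to the following notion.

Let $F$ be the free group on $S = \{s_1, \ldots, s_m\}$. A {\em finite
$L$-presentation} $\langle S \mid Q \mid \Phi \mid R \rangle$ consists of
$S$, two finite sets $Q, R \subseteq F$ and a finite set $\Phi$ of
endomorphisms of $F$. Put
\[ R_0 = \emptyset, \qquad
   R_{k+1} = R \cup \bigcup_{\varphi \in \Phi} \varphi(R_k), \qquad
   R_\infty = \bigcup_{k \geq 0} R_k. \]
Thus $R_k$ is the finite set of images of elements of $R$ under products
of fewer than $k$ members of $\Phi$. The group defined by the
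$L$-presentation is $G = F / \langle Q \cup R_\infty \rangle^F$.

Our aim is a simpler proof of the main result of Eick and Hartung
\cite{EH07}, see also \cite{BEH08}. It extends the nilpotent quotient
algorithm of Nickel \cite{Nic96} beyond finite presentations.

\begin{theorem} \label{main} {\rm (See \cite{EH07})}
There is an algorithm which, given an arbitrary finite $L$-presentation
of a group $G$ and $n \in \N$, returns a consistent nilpotent
presentation for $G/\gamma_{n+1}(G)$ together with the images of the
generators of $G$.
\end{theorem}

There are two proofs in \cite{EH07}. The one in Section 5 of that paper
is the simplest earlier proof known to us. It enlarges a subgroup of the
free nilpotent group $H = F/\gamma_{n+1}(F)$ until a test shows that no
relators are missing, and the ascending chain condition guarantees that
this happens eventually. Besides a presentation of $H$, it quotes three
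algorithms for polycyclic groups: for membership in a subgroup, for
normal closures, and for consistent presentations of factor groups. The
proof in Section 6 of \cite{EH07}, also sketched in \cite{Har12}, is
designed for speed and runs a similar loop in a covering group, class by
class. Bartholdi, Pernak and Rauzy \cite{BPR24} treat wider classes of
quotients, again by combining a chain condition with a decision
procedure.

We show that no such loop is needed, because enough relators can be named
in advance. If $h$ is the Hirsch length of $H$, so that
$h \leq m + m^2 + \cdots + m^n$, then
\[ G \mbox{ and the finitely presented group }
   \langle S \mid Q \cup R_h \rangle
   \mbox{ have the same class-$n$ quotient}. \]
This follows from a dimension count modulo a prime (Section
\ref{trunc}), and Theorem \ref{main} then follows from a single call to
Nickel's algorithm. We do not rely on that algorithm, however: Section
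\ref{quotI} completes the proof directly by at most $h$ runs of Euclid's
algorithm. Thus the chain condition and the three quoted algorithms are
no longer used. The only result that the proof quotes is Hall's
description of $H$.

Section \ref{quotII} recovers the additional features of the second
method of \cite{EH07}, and Section \ref{samples} contains two
computations by hand. The simplification concerns the proof; we make no
claim of better runtimes. The $L$-presentations constructed in the
appendix of \cite{EH07} are independent results and are not discussed
here.

Several of our tools have earlier sources. The action of $\Phi$ on a
central section of the relator subgroup appears in \cite{EH07}, Section
6.1. Over a field, our dimension count is a familiar argument from the
theory of weighted automata, which goes back to Sch\"utzenberger
\cite{Sch61}, and testing generation modulo primes is standard. Hartung
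uses truncated $L$-presentations for coset enumeration, where the
required depth is not known in advance; see \cite{Har12}, Section 5.
The elimination in Section \ref{quotI} is a form, for normal subgroups,
of the row reduction in \cite{Sim94}, Chapter 9; compare also
\cite{MMNV15} and \cite{MW17}, Section 8. We have not found the bound on
the depth of the truncation in the literature.

\section{Nilpotent presentations and free nilpotent groups}
\label{prelim}

This section fixes the terminology and states the result of Hall that we
need. We write $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$, and $\gamma_j$
denotes the $j$th term of the lower central series.

A {\em polycyclic presentation} has generators $g_1, \ldots, g_l$ and
{\em relative orders} $r_1, \ldots, r_l \in \N \cup \{\infty\}$. Its
relations express each of
\[ g_i^{g_j} \mbox{ and } g_i^{g_j^{-1}} \;\; (j < i), \qquad
   g_j^{r_j} \;\; (r_j < \infty) \]
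in the form $g_{j+1}^{e_{j+1}} \cdots g_l^{e_l}$. Let $P$ be the group it
defines and let $P_i = \langle g_i, \ldots, g_l \rangle$. As in
\cite{EH07}, we call the presentation {\em consistent} if
$[P_i : P_{i+1}] = r_i$ for all $i$, and {\em nilpotent} if the series of
the $P_i$ refines the lower central series of $P$.

From now on let $H = F/\gamma_{n+1}(F)$. We use the same symbols for
words and for their images in quotients of $F$. Let $g_1, \ldots, g_h$ be
the basic commutators of weight at most $n$, ordered by weight and
starting with $g_i = s_i$ for $i \leq m$.

\begin{theorem} \label{hall}
{\rm (See \cite{Hal59}, Section 11.1 and Theorem 11.2.4)}
Every element of $H$ has a unique normal form
$g_1^{e_1} \cdots g_h^{e_h}$ with $e_i \in \Z$, and the collection
process computes it. The basic commutators of weight $j$ form a basis of
the free abelian group $\gamma_j(F)/\gamma_{j+1}(F)$.
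\end{theorem}

Hence the subgroups $H_i = \langle g_i, \ldots, g_h \rangle$, with
$H_{h+1} = \{1\}$, form a central series which has infinite cyclic
factors and refines the lower central series of $H$. Intersecting with
this series shows that every subgroup of $H$ can be generated by $h$
elements.

Let $\C$ be the set of relations that equate the conjugates
$g_i^{g_j^{\pm 1}}$ for $j < i$ with their normal forms. These relations
suffice to bring every word into normal form, so
$H = \langle g_1, \ldots, g_h \mid \C \rangle$.

\section{Truncating $L$-presentations}
\label{trunc}

In this section we replace $R_\infty$ by an explicit finite subset. Let
$N = \langle R_\infty \rangle^H$ be its normal closure in $H$.

\begin{lemma} \label{bound}
If $N/[N,H]$ can be generated by $d$ elements, then
$N = \langle R_d \rangle^H$. In particular, $N = \langle R_h \rangle^H$.
\end{lemma}

\begin{proof}
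Let $p$ be a prime. Then $V = N/[N,H]N^p$ is a vector space over
$\Z/p\Z$ of dimension at most $d$. It is spanned by $R_\infty$, as
conjugation by $H$ is trivial on $V$. Each $\varphi \in \Phi$ induces an
endomorphism of $H$ which maps $R_\infty$ into itself. This maps $N$ and
$[N,H]N^p$ into themselves and so acts linearly on $V$. The spans $V_k$
of the sets $R_k$ form an ascending chain with union $V$, and
\[ V_{k+1} = V_1 + \sum_{\varphi \in \Phi} \varphi(V_k). \]
By this recursion the chain is constant from its first repetition on.
Hence it grows strictly until it reaches $V$, and so $V_d = V$.

Now let $D = \langle R_d \rangle^H$. We have shown that the finitely
generated abelian group $N/D[N,H]$ has no quotient of prime order, so it
is trivial. Thus $N/D = [N/D, H/D]$, and as $H/D$ is nilpotent, this
forces $N = D$. Finally, $d = h$ is admissible, because $N$ is a subgroup
of $H$.
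\end{proof}

Note that we reduce a section of $N$ modulo $p$, although we do not yet
know $N$. This is harmless, since $V$ occurs only in the proof and is
never computed. Adding the relators in $Q$, we obtain for every $d$ as in
Lemma \ref{bound} that
\begin{equation} \label{eq:trunc}
   G/\gamma_{n+1}(G) = H/K, \quad \mbox{where} \quad
   K = \langle Q \cup R_\infty \rangle^H = \langle Q \cup R_d \rangle^H.
\end{equation}
This does not require $K$ to be invariant under $\Phi$.

\begin{remark}
For $n = 1$ we have $h = m$, and this bound is sharp. Take
$Q = \emptyset$, $R = \{s_1\}$ and $\Phi = \{\varphi\}$, where $\varphi$
permutes $s_1, \ldots, s_m$ cyclically. Then $G$ is trivial, while
$\langle S \mid R_{m-1} \rangle$ is infinite cyclic.
\end{remark}

\section{Computing nilpotent quotients I}
\label{quotI}

It remains to turn (\ref{eq:trunc}) into a consistent nilpotent
presentation. We treat the generators $g_1, \ldots, g_h$ one at a time.

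\begin{lemma} \label{elim}
Given a finite set $W \subseteq H_i$, let $M = \langle W \rangle^H$. One
can compute a finite set $W' \subseteq H_{i+1}$ and an element $u$,
either trivial or lying in $g_i^r H_{i+1}$ for some $r > 0$, such that
\[ M = \langle u \rangle \langle W' \rangle^H \quad \mbox{and} \quad
   M \cap H_{i+1} = \langle W' \rangle^H. \]
\end{lemma}

\begin{proof}
If $W \subseteq H_{i+1}$, take $u = 1$ and $W' = W$. Otherwise, note that
the exponent of $g_i$ is a homomorphism $H_i \rightarrow \Z$ with kernel
$H_{i+1}$. List the elements of $W$ and run Euclid's algorithm on their
exponents, each step replacing an entry $x$ by $x^{-1}$, or by $y^{q}x$
for another entry $y$ and some $q \in \Z$. This does not change
$\langle W \rangle$. It ends with one entry $u \in g_i^r H_{i+1}$, where
$r > 0$, and all other entries $w_1, \ldots, w_t$ in $H_{i+1}$. Put
\[ W' = \{ w_1, \ldots, w_t, [u,s_1], \ldots, [u,s_m] \}
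   \quad \mbox{and} \quad M' = \langle W' \rangle^H. \]
Then $M' \leq M \cap H_{i+1}$. As $u$ is central modulo $M'$, the
subgroup $\langle u \rangle M'$ of $M$ is normal in $H$. It contains $W$
and hence equals $M$. Since $u^k \not\in H_{i+1}$ for $k \neq 0$, it
follows that $M \cap H_{i+1} = M'$.
\end{proof}

The complete algorithm now reads as follows.

\begin{tabbing}
Nil\=pot\=entQuotient( $S$, $Q$, $\Phi$, $R$, $n$ ) \\
\> let $W_1$ be the set of normal forms in $H$ of the words in
   $Q \cup R_h$ \\
\> for $i$ from $1$ to $h$ do \\
\> \> apply Lemma \ref{elim} to $W_i$ and call the result $u_i$,
      $W_{i+1}$ \\
\> \> if $u_i = 1$ then set $r_i := \infty$, else write
      $u_i = g_i^{r_i} v_i^{-1}$ with $v_i \in H_{i+1}$ in normal form \\
\> end for \\
\> return $\langle g_1, \ldots, g_h \mid \C, \;
   g_i^{r_i} = v_i \mbox{ for } r_i < \infty \rangle$ and the map
   $s_j \mapsto g_j$
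\end{tabbing}

\noindent{\it Proof of Theorem \ref{main}}:
By (\ref{eq:trunc}) we have $K = \langle W_1 \rangle^H$. Lemma \ref{elim}
and induction on $i$ give
\[ K \cap H_i = \langle W_i \rangle^H
   = \langle u_i \rangle (K \cap H_{i+1})
   \quad \mbox{for } 1 \leq i \leq h. \]
Thus $K = \langle u_1, \ldots, u_h \rangle$, and the returned polycyclic
presentation defines $H/K = G/\gamma_{n+1}(G)$, with $s_j$ mapping to
$g_j$. Its series consists of the images of the $H_i$, so it refines the
lower central series of $H/K$. The presentation is consistent, because
\[ [H_i K : H_{i+1} K] = [H_i : (K \cap H_i) H_{i+1}]
   = [H_i : \langle u_i \rangle H_{i+1}] = r_i \]
for all $i$. \hfill$\bullet$\bigskip

The two applications named in \cite{EH07} follow at once. The abelian
invariants of $G$ can be read off from the Smith normal form of the
matrix of exponent sums of $Q \cup R_m$. Further,
$\gamma_n(G) = \gamma_{n+1}(G)$ holds if and only if $r_i = 1$ for all
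$g_i$ of weight $n$. Hence running the algorithm for $n = 1, 2, \ldots$
finds the largest nilpotent quotient of $G$ whenever there is one.

\section{Computing nilpotent quotients II}
\label{quotII}

This section is not needed for Theorem \ref{main}. An $L$-presentation is
{\em invariant} if $\Phi$ maps $\langle Q \cup R_\infty \rangle^F$ into
itself. For such input, the second method of \cite{EH07} has two further
features. It returns a {\em weighted} nilpotent presentation, in which
each generator of weight greater than 1 is defined by a commutator
relation, and it avoids computing in the large group $H$. We show that
truncation provides both.

Here we use Nickel's algorithm \cite{Nic96}. Given $n$ and a finite
presentation of a group $P$, it returns a consistent weighted nilpotent
presentation for $P/\gamma_{n+1}(P)$ and the images of the generators of
$P$. By (\ref{eq:trunc}), applying it to
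$P = \langle S \mid Q \cup R_d \rangle$ yields such a presentation for
$G/\gamma_{n+1}(G)$, whether or not the $L$-presentation is invariant.

The depth $d$ can be chosen without reference to $h$. Let
$\ol{G} = \langle S \mid \emptyset \mid \Phi \mid R \rangle$. In the
invariant case we may first move $Q$ into $R$, so that $\ol{G} = G$.

\begin{lemma} \label{small}
If $\ol{G}/\gamma_n(\ol{G})$ has a polycyclic presentation on $l$
generators, then {\rm (\ref{eq:trunc})} holds with $d = m + l^2$.
\end{lemma}

\begin{proof}
The polycyclic presentation has at most $l^2$ relations, and rewriting it
on the generating set $S$ adds $m$ more. Thus the kernel
$L = N \gamma_n(H)$ of $H \rightarrow \ol{G}/\gamma_n(\ol{G})$ is the
normal closure of $d$ elements, and these generate the abelian group
$L/[L,H]$. As $\gamma_n(H)$ is central, $[L,H] = [N,H]$. Hence
$N/[N,H]$ is a subgroup of $L/[L,H]$ and can be generated by $d$
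elements. Now Lemma \ref{bound} applies.
\end{proof}

Starting with $l = 0$ for $n = 1$, we therefore obtain the nilpotent
quotients of $\ol{G}$ by one call to Nickel's algorithm for each class,
and each result supplies the depth for the next call. Including $Q$ in
the last call gives $G/\gamma_{n+1}(G)$. The number and the lengths of
the words in $R_d$ can grow exponentially with $d$, so for large
computations the method of \cite{EH07} remains the natural choice.

\section{Sample applications}
\label{samples}

We carry out the algorithm of Section \ref{quotI} for two of the groups
considered in \cite{EH07}. In both cases the result agrees with the lower
central factors listed in Section 7.1 of that paper.

\subsection{The Basilica group}

This group has the $L$-presentation
$\langle a,b \mid \emptyset \mid \{\sigma\} \mid \{[a,a^b]\} \rangle$
with $\sigma(a) = b^2$ and $\sigma(b) = a$; see \cite{BV05}. For $n = 3$
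we have $h = 5$, with basic commutators $a$, $b$, $g_3 = [b,a]$,
$g_4 = [g_3,a]$ and $g_5 = [g_3,b]$. In $H$ we find $[a,a^b] = g_4$,
$\sigma(g_4) = g_5^{-4}$ and $\sigma(g_5) = g_4^{-2}$. Hence
\[ W_1 = \{ g_4, \; g_5^{-4}, \; g_4^{8}, \; g_5^{-32}, \; g_4^{64} \}. \]
The relative orders are $\infty, \infty, \infty, 1, 4$, and the first
three lower central factors are $\Z^2$, $\Z$ and $\Z/4\Z$.

\subsection{The Grigorchuk group}

We use the form of Lysenok's presentation given in \cite{EH07}, Section
2. It has generators $a,c,d$, no fixed relators, the iterated relators
$a^2$, $[d,d^a]$ and $[d,d^{acaca}]$, and the endomorphism
$a \mapsto c^a$, $c \mapsto cd$, $d \mapsto c$. For $n = 2$ we have
$h = 6$, with basic commutators $a$, $c$, $d$, $x = [c,a]$, $y = [d,a]$
and $z = [d,c]$. The last two relators and their images are trivial in
$H$. Up to conjugacy, the six iterates of $a^2$ are
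\[ a^2, \quad c^2, \quad c^2d^2z, \quad c^4d^2z^4, \quad
   c^6d^4z^{10}, \quad c^{10}d^6z^{29}. \]
Elimination on this list gives
$(u_1, \ldots, u_6) = (a^2, c^2, d^2z, x^2, y^2, z)$. Thus the first two
lower central factors are elementary abelian $2$-groups of ranks $3$
and $2$.

\end{document}
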